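\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}{Example}[section]
\newtheorem{Assumption}{Assumption}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\Sym}{\mathbf{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\uA}{\underline{A}}
\newcommand{\us}{\underline{\sigma}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
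\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Harnack inequalities for nonlinear diffusions with degenerate noise]{Optimal dimension-free Harnack inequalities for nonlinear diffusions with degenerate noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Wang--Harnack inequality and the quasi-invariance theorem of Baudoin, Gordina, Herzog, Kim and Melcher from linear to nonlinear drifts. For any compact matrix convex family of Jacobians, with arbitrary damping allowed, we identify the best dimension-free constant: it is the largest control distance of a linear equation in the class. This constant is finite if and only if a logarithmic integral of a quantitative Hautus test converges. The criterion reduces to the Kalman rank condition for semialgebraic families and for noise acting on one component, but not in general. Applications include nonlinear chains of any length and reaction--diffusion systems forced in a single equation.
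\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An infinite-dimensional space carries no Lebesgue measure, so the regularity of a diffusion on it has to be expressed by comparing its laws with one another. One asks whether the laws started from two points are equivalent, and how integrable the density is. Wang's Harnack inequality~\cite{W} answers both questions, and it survives the passage to infinite dimensions whenever its constant does not depend on the dimension. For elliptic diffusions, a lower curvature bound provides such a constant. When the noise is degenerate, the drift must carry the randomness to the remaining coordinates, and it is much less clear what should replace the curvature bound.

For linear drifts the answer is the Kalman rank condition. Baudoin, Gordina, Herzog, Kim and Melcher~\cite{BGHKM}, continuing~\cite{BGMa,BGMe}, consider $j$ components with values in a Hilbert space, coupled by a fixed $j\times j$ matrix. Using a time-dependent modified gradient, they prove a Wang--Harnack inequality in terms of a control distance. They deduce quasi-invariance and, under a growth hypothesis, uniqueness of the stationary distribution. Their processes are Gaussian; see~\cite{DZ,RW} for the earlier theory of such semigroups.

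Nonlinear drifts have been treated under structural restrictions. Guillin and Wang~\cite{GW} and Wang and Zhang~\cite{WZ} prove Harnack inequalities when the noiseless equations are linear. Altschuler, Chewi and Zhang~\cite{ACZ} obtain the correct orders in small and large time for the kinetic Langevin equation. Integrals of nonlinear functions of Brownian motion are treated in~\cite{BGMe}. Qian, Ren and Wang~\cite{QRW} allow a nonlinearity with Lipschitz gradient in the noiseless equations if there are two blocks, or if it depends only on the noisy variables. For a chain of length $j$ their constant has order $t^{-(4j-5)}$. For general nonlinear chains in finite dimensions, Delarue and Menozzi~\cite{DM} prove density bounds, and Porretta and Redaelli~\cite{PR} have recently proved $L^\infty$-to-Lipschitz smoothing on the sharp time scale. These last two results do not provide a dimension-free Harnack inequality.

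Our aim is to determine exactly when a class of nonlinear drifts satisfies a dimension-free Harnack inequality, and with what constant. We consider drifts whose Jacobians lie in a compact family, stable under direct sums and Galerkin projections, up to a damping term common to all components. Theorem~\ref{thm:main} states that
\[
\big|\Phi^{-1}(P_tf(x))-\Phi^{-1}(P_tf(y))\big|\le\rho_t(x-y),\qquad 0\le f\le1,
\]
where $\Phi$ is the standard normal distribution function and $\rho_t$ is the supremum of the control distances of the \emph{linear} equations in the class. This implies the Wang--Harnack inequality with the optimal constant. Theorem~\ref{thm:criterion} states that $\rho_t$ is finite, for one or equivalently all $t>0$, if and only if
\[
\int^\infty\frac{\log h(\omega)}{\omega^2}\,d\omega>-\infty,
\]
where $h(\omega)$ is the margin in the Hautus test at the eigenvalue $-\omega$. The Kalman condition says only that $h>0$. We show that it suffices for semialgebraic families and for noise in one component, and that it does not suffice in general. For Lipschitz chains we obtain the sharp order $t^{-(2j-1)}$. In infinite dimensions our results contain \cite[Theorems 5.2 and 5.3]{BGHKM} and remove the growth hypothesis from \cite[Corollary 5.7]{BGHKM}. Throughout, the noise is additive and the nonlinearity is globally Lipschitz. Optimality and necessity refer to a class of drifts, not to each of its members.

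Several ingredients come from elsewhere. Coupling by change of measure is due to Arnaudon, Thalmaier and Wang~\cite{ATW}, and a version with time-dependent linear feedback is used in~\cite{ACZ}. The isoperimetric form of the Harnack inequality is due, in the elliptic case, to Bakry, Gentil and Ledoux~\cite{BGL}. Matrix inequalities imposed on all Jacobians are standard in robust control~\cite{BEFB} and appear for diffusions in~\cite{Mon}. Their duality with covariance trajectories is described in~\cite{Bam}, and our exactness result is in the spirit of the lossless S-procedure~\cite{MT}. We also use Howland's device for making an evolution autonomous~\cite{How}, Miller's telescoping argument~\cite{Mil} and John's maximal ellipsoid argument. Sufficient resolvent conditions for the control of parabolic equations are given in~\cite{DuM}.

Section~\ref{sec:FD} describes the equations and the distance $\rho_t$. In Section~\ref{sec:ineq} we construct an optimal modified gradient by duality and derive the functional inequalities. Section~\ref{sec:rho} contains the finiteness criterion, the small-time estimates and the examples. Infinite-dimensional equations are treated in Section~\ref{sec:ID}.

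\section{The finite-dimensional equations}\label{sec:FD}

\subsection{The main equation and its linear models}
Fix $j\ge1$ and a real $j\times j$ matrix $\us$. The letters $E,F$ denote nonzero finite-dimensional Euclidean spaces. A $j\times j$ matrix $G$ acts on $E^j=\RR^j\otimes E$ as $G\otimes I$, which we still write as $G$. We write $\sigma$ for $\us$ acting in this way. A linear map $V:E\to F$ acts componentwise as $\hat V=I\otimes V$. Inequalities between symmetric operators are in the sense of quadratic forms, and $\Sym$ is the space of symmetric $j\times j$ matrices.

The following assumption is in force throughout. It says that $\cA$ is a compact real matrix convex set; compare~\cite{EW}.

\begin{Assumption}\label{as:1}
For every $E$ we are given a nonempty compact set $\cA(E)$ of operators on $E^j$ such that:
\begin{itemize}
\item[(i)] if $A\in\cA(E)$ and $A'\in\cA(F)$, then $A\oplus A'\in\cA(E\oplus F)$;
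\item[(ii)] if $A\in\cA(F)$ and $V:E\to F$ is a linear isometric embedding, then the compression $\hat V^*A\hat V$ belongs to $\cA(E)$.
\end{itemize}
\end{Assumption}

Each $\cA(E)$ is convex, as one sees by compressing $A\oplus A'$ with $Ve=(\sqrt\theta e,\sqrt{1-\theta}e)$. The number $\ip{Ap}{q}$ only involves a compression to dimension at most $2j$. Hence there is $\kappa\ge1$ with $\|A\|\le\kappa$ for all $E$ and all $A\in\cA(E)$. We fix a matrix $\uA\in\cA(\RR)$ and note that $\uA\otimes I\in\cA(E)$ for all $E$.

An operator $D$ on $E$ is \emph{accretive} if $\ip{De}{e}\ge0$ for all $e$. A \emph{model} is an operator
\[
A-\hat D,\qquad A\in\cA(E),\quad D\text{ accretive}.
\]
Direct sums and compressions of models are models. A Lipschitz map $b:E^j\to E^j$ is an \emph{$\cA$-drift} if for all $x,y$ there is a model $A$, depending on $x,y$, with
\begin{equation}\label{eq:secant}
b(y)-b(x)=A(y-x).
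\end{equation}
By convexity, compactness and mollification, this holds if $\nabla b(x)\in\cA(E)$ for almost every $x$. We study
\begin{equation}\label{eq:SDE}
dX_s=b(X_s)\,ds+\sigma\,dB_s,
\end{equation}
where $b$ is an $\cA$-drift and $B$ is a standard Brownian motion in $E^j$. Its semigroup is denoted by $P_t$ and its transition probabilities by $P_t(x,\cdot)$.

\begin{Remark}
The equations of~\cite{BGHKM} correspond to $\cA(E)=\{\uA\otimes I\}$ and $b(x)=\uA x$. If $j=1$ and $\cA(E)=\{KI\}$, then \eqref{eq:secant} is the usual curvature condition $\ip{b(y)-b(x)}{y-x}\le K|y-x|^2$. The damping $D$ is what makes this condition one-sided.
\end{Remark}

\subsection{The control distance}
For a model $A$ on $E^j$ and $z\in E^j$, let
\[
G_t^A=\int_0^te^{-sA}\sigma\sigma^*e^{-sA^*}ds,\qquad
\rho_t^A(z)^2=\sup_{p\in E^j}\big(2\ip zp-\ip{G_t^Ap}{p}\big).
\]
The pair $(A,\sigma)$ satisfies the Kalman rank condition if and only if $G_t^A>0$. By the Hautus test, this holds if and only if no complex eigenvector of $A^*$ is annihilated by $\sigma^*$. In that case $\rho_t^A(z)^2=\ip{(G_t^A)^{-1}z}{z}$, which gives the distance of~\cite{BGHKM}.

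For $j$-tuples $p,q$ in any real Hilbert space, define $[p,q]\in\Sym$ by
\[
[p,q]_{ac}=\tfrac12\big(\ip{p_a}{q_c}+\ip{q_a}{p_c}\big).
\]
Then $\ip{Gp}{q}=\tr(G[p,q])$ for $G\in\Sym$. Two tuples have the same Gram matrix $[p,p]$ exactly when an isometry of their spans maps one to the other. For any such tuple $z$ we set
\begin{align}
\rho_t(z)&=\sup\big\{\rho_t^A(z'):\ A\text{ a model on some }F^j,\ z'\in F^j,\ [z',z']=[z,z]\big\},\label{eq:rho}\\
\lambda(t)&=\inf\big\{\ip{G_t^Ap}{p}:\ A\text{ a model},\ |p|=1\big\}.\notag
\end{align}
Thus $\lambda$ is nondecreasing and $\sup_{|z|=1}\rho_t(z)^2=1/\lambda(t)$.

\subsection{Elements of matrix convexity}
Along a solution of $p'=-A^*p$, the Gram matrix and its derivative lie in
\[
\cC=\big\{\big([p,p],-2[A^*p,p]\big):\ A\text{ a model on some }E^j,\ p\in E^j\big\}\subset\Sym\times\Sym.
\]
Direct sums and scaling of $p$ show that $\cC$ is a convex cone. The point defined by $(A,p)$ is unchanged if we compress $A$ to the span of the components of $p$. It is also unchanged if we add a direct summand to $A$ and extend $p$ by zero.

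\begin{Lemma}\label{lem:cone}
\begin{itemize}
\item[(a)] Let $A_0$ be a model on $E^j$ and $p,v\in E^j$. Suppose that the components of $p$ span $E$ and that $[A_0^*p+v,p]\ge0$. Then $D^*p_a=(A_0^*p+v)_a$ defines an accretive operator $D$, and the model $A=A_0-\hat D$ satisfies $A^*p=-v$.
\item[(b)] If $S>0$ and $T\ge-\uA^*S-S\uA$, then $(S,T)\in\cC$.
\item[(c)] Let $M,G\in\Sym$ satisfy $\tr(MS+GT)\ge0$ for all $(S,T)\in\cC$. Then $G\ge0$, and $M\ge AG+GA^*$ for every model $A$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Put $w=A_0^*p+v$ and suppose $\sum c_ap_a=0$. Then $\ip{[w,p]c}{c}=0$, so $[w,p]c=0$ by positivity. This says that $\sum c_aw_a$ is orthogonal to every component of $p$, hence zero. So $D$ is well defined. For $e=\sum c_ap_a$ we have $\ip{D^*e}{e}=\ip{[w,p]c}{c}\ge0$.

(b) Apply (a) with $E=\RR^j$, $[p,p]=S$, $A_0=\uA\otimes I$ and $v=\frac12TS^{-1}p$.

(c) The second assertion is a rewriting of the hypothesis. For the first, test with $(I,2\kappa I+N)$, which lies in $\cC$ for every $N\ge0$.
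\end{proof}

\section{Functional inequalities by optimal modified gradients}\label{sec:ineq}

The modified gradient $\ip{G(s)\nabla f}{\nabla f}$ of~\cite{BGHKM} is built from a solution of a Lyapunov equation. We use a system of inequalities instead. A path $G\in C^1([0,t];\Sym)$ is \emph{admissible} if
\begin{equation}\label{eq:adm}
G(s)>0,\qquad G'(s)+\sigma\sigma^*\ge AG(s)+G(s)A^*
\end{equation}
for all $s$, all $E$ and all $A\in\cA(E)$. Since $\hat DG+G\hat D^*=G\otimes(D+D^*)\ge0$, the inequality then holds for all models. If a path satisfies the second condition in \eqref{eq:adm} and is only nonnegative, then adding $\epsilon e^{2\kappa s}I$ makes it admissible.

For a solution of $p'=-A^*p$, admissibility gives $\frac{d}{ds}\ip{Gp}{p}\ge-|\sigma^*p|^2$. Therefore, for every model $A$,
\begin{equation}\label{eq:comp}
G(s)\le G^A_{t-s}+e^{-(t-s)A}G(t)e^{-(t-s)A^*}.
\end{equation}

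\begin{Proposition}\label{prop:coupling}
Let $G$ be admissible, let $b$ be an $\cA$-drift, and put $r^2=\ip{G(0)^{-1}(y-x)}{y-x}$. For every Lipschitz $f:E^j\to[0,1]$,
\[
P_tf(y)\le\Phi\big(\Phi^{-1}(P_tf(x))+r\big)+r\,\|G(t)\|^{1/2}\|f\|_{\rm Lip}.
\]
\end{Proposition}

\begin{proof}
We may assume $x\ne y$. Let $X$ solve \eqref{eq:SDE} from $x$, and let $Y$ solve
\[
dY_s=b(Y_s)\,ds+\sigma(dB_s-u_s\,ds),\qquad Y_0=y,\qquad u_s=\sigma^*G(s)^{-1}(Y_s-X_s).
\]
The coefficients are Lipschitz, and $Z=Y-X$ has $C^1$ paths. Put $q=G^{-1}Z$. At each time, \eqref{eq:secant} gives a model $A$ with $Z'=AGq-\sigma\sigma^*q$. Hence
\[
\frac d{ds}\ip{G^{-1}Z}{Z}=-\ip{G'q}{q}+2\ip{AGq}{q}-2|\sigma^*q|^2\le-|u_s|^2.
\]
It follows that, almost surely,
\begin{equation}\label{eq:energy}
v:=\int_0^t|u_s|^2ds\le r^2,\qquad |Z_t|\le r\|G(t)\|^{1/2}.
\end{equation}
Let $M=\int_0^t\ip{u_s}{dB_s}$ and $R=e^{M-v/2}$. By Girsanov's theorem, $P_tf(y)=\E[Rf(Y_t)]$. In view of \eqref{eq:energy}, it remains to bound $\E[Rf(X_t)]$.

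Let $\xi$ be a standard normal variable independent of $B$, and define $N$ by $rN=M+\sqrt{r^2-v}\,\xi$. For every real $\beta$,
\[
\E\big[e^{\beta rN-\beta^2r^2/2}\,\big|\,B\big]=e^{\beta M-\beta^2v/2}.
\]
The right side has mean one, so $N$ is standard normal. Taking $\beta=1$ gives $\E[Rf(X_t)]=\E[e^{rN-r^2/2}f(X_t)]$. Write $P_tf(x)=\Phi(a)$; the cases $a=\pm\infty$ are trivial. We have
\[
(e^{rN}-e^{-ra})\big(f(X_t)-\mathbf 1_{\{N>-a\}}\big)\le0,
\]
and the second factor has mean zero. Thus $\E[Rf(X_t)]\le\E[e^{rN-r^2/2}\mathbf 1_{\{N>-a\}}]=\Phi(a+r)$.
\end{proof}

\subsection{Choosing $G$ by duality}
We now show that admissible paths lose nothing. The first step realizes curves in the interior of $\cC$ by autonomous linear equations of large dimension.

\begin{Lemma}\label{lem:real}
Let $S\in C^1([0,t];\Sym)$ satisfy $(S(s),S'(s))\in\operatorname{int}\cC$ for all $s$. For every $\epsilon>0$ there are a space $F$, a model $A$ on $F^j$ and $p\in F^j$ such that
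\[
\sup_{0\le s\le t}\big\|[e^{-sA^*}p,e^{-sA^*}p]-S(s)\big\|\le\epsilon.
\]
\end{Lemma}

\begin{proof}
Extend $S$, with the same property, to a slightly longer interval, and let $\delta>0$ be small. Note that $S(s)>0$. Let $E=\RR^j$, and let the components of $q(s)\in E^j$ be the rows of $S(s)^{1/2}$. Then $q$ is $C^1$, $[q,q]=S$ and $2[q',q]=S'$.

The compact curve $(S,S')([0,t+\delta])$ lies in the convex hull of finitely many points of $\cC$. Let $A_*$ be the direct sum of the corresponding models. Every point of the curve then has the form $([p,p],-2[A_*^*p,p])$. Compress $A_*$ by the isometry $q_a(s)\mapsto p_a$. This gives a model $A_0(s)$ on $E^j$ with
\[
\|A_0(s)\|\le\|A_*\|,\qquad [A_0(s)^*q(s)+q'(s),q(s)]=0.
\]
Lemma~\ref{lem:cone}(a) yields models $A(s)$ with $q'(s)=-A(s)^*q(s)$. Since $S$ is uniformly positive, the formula for $D$ gives $\|A(s)\|\le C$ with $C$ independent of $s$. Given $\eta>0$, freeze $A(s)$ on the intervals $I_i$ of a fine partition of $[0,t+\delta]$. By uniform continuity of $q$ and $q'$, the resulting step function $\tilde A$ satisfies $|q'+\tilde A^*q|\le\eta$.

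Identify the endpoints of $[0,t+\delta]$ to form a circle $\mathbf T$. Let $\mathbf A$ be multiplication by $\tilde A$ on $L^2(\mathbf T;E)^j$. Let $F_n$ be the space of $E$-valued trigonometric polynomials of degree at most $n$, and let $\Pi_n$ be the projection onto $F_n^j$. The space $F_n$ is contained in $F'=\bigoplus_i\mathbf 1_{I_i}F_n$, and $\mathbf A$ acts on $(F')^j$ as a finite direct sum of models. So the compression $A_n$ of $\mathbf A$ to $F_n^j$ is a model. Differentiation $\partial$ is skew on $F_n$. Hence $A=A_n-\hat\partial$ is a model, and $\|e^{-sA^*}\|\le e^{Cs}$ for $s\ge0$.

Choose $\chi\in C_c^\infty(0,\delta)$ with $\int\chi^2=1$. For $s\in[0,t]$ define $\mathbf p(s)(v)=\chi(v-s)q(v)$, $v\in\mathbf T$. Then
\[
\mathbf p'(s)+\hat\partial\mathbf p(s)+\mathbf A^*\mathbf p(s)=\chi(\cdot-s)(q'+\tilde A^*q)
\]
has norm at most $\eta$. The functions $p_n=\Pi_n\mathbf p$ converge to $\mathbf p$ uniformly on $[0,t]$, and $\Pi_n$ commutes with $\hat\partial$. Thus $|p_n'+A^*p_n|\le2\eta$ for large $n$, and
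\[
|e^{-sA^*}p_n(0)-p_n(s)|\le2\eta te^{Ct}.
\]
Finally, $[\mathbf p(s),\mathbf p(s)]=\int\chi(v)^2S(s+v)\,dv$. It suffices to take $\delta$ small, then $\eta$ small, then $n$ large.
\end{proof}

\begin{Theorem}[Duality]\label{thm:dual}
Let $t>0$ and $0\le r<\infty$. Then $\rho_t(z)\le r$ if and only if, for every $\epsilon>0$, there is an admissible path with
\[
G(t)\le\epsilon I\qquad\text{and}\qquad\ip{G(0)^{-1}z}{z}\le r^2.
\]
In particular, $[z',z']\le[z,z]$ implies $\rho_t(z')\le\rho_t(z)$.
\end{Theorem}

\begin{proof}
Suppose such paths exist, and let $A,z'$ be as in \eqref{eq:rho}. By \eqref{eq:comp},
\[
2\ip{z'}{p}-\ip{G_t^Ap}{p}\le r^2+\epsilon|e^{-tA^*}p|^2.
\]
Letting $\epsilon\to0$ gives $\rho_t(z)\le r$. For the converse, assume $\rho_t(z)\le r$. We may suppose that $z\in E^j$ with $E$ finite-dimensional.

\emph{Step 1.} Let $S$ be as in Lemma~\ref{lem:real}, and let $p\in E^j$ satisfy $[p,p]<S(0)$. We claim that
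\begin{equation}\label{eq:obs}
J(S,p):=2\ip zp-\int_0^t\tr(\sigma\sigma^*S(s))\,ds-r^2\le0.
\end{equation}
Let $(F,A,\tilde p)$ be given by Lemma~\ref{lem:real}, with $\epsilon$ so small that $[\tilde p,\tilde p]\ge[p,p]$. Choose $w\in(\RR^j)^j$ with $[w,w]=[\tilde p,\tilde p]-[p,p]$. After enlarging $F$ by a direct summand, there is an isometric embedding $V:E\oplus\RR^j\to F$ with $\hat V(p\oplus w)=\tilde p$. The tuple $z'=\hat V(z\oplus0)$ satisfies $[z',z']=[z,z]$ and $\ip{z'}{\tilde p}=\ip zp$. Hence $2\ip zp-\ip{G_t^A\tilde p}{\tilde p}\le r^2$, and \eqref{eq:obs} follows as $\epsilon\to0$.

\emph{Step 2.} In $C([0,t];\Sym^2)\times\Sym\times\RR$, consider the nonempty open convex cone
\[
\mathcal O=C([0,t];\operatorname{int}\cC)\times\{N>0\}\times(0,\infty).
\]
For $S\in C^1([0,t];\Sym)$ and $p\in E^j$, put
\[
\Theta(S,p)=\big((S,S'),\ S(0)-[p,p],\ J(S,p)\big).
\]
The set $\operatorname{Ran}\Theta-\mathcal O$ is open. It is convex because $p\mapsto[p,p]$ is convex for the matrix order, and it omits $0$ by Step 1. The Hahn--Banach theorem gives a nonzero continuous functional $\ell=(\Lambda,R,c)$ with $\ell>0$ on $\mathcal O$ and $\ell\circ\Theta\le0$. Here $R\ge0$, $c\ge0$, and $\Lambda\ge0$ on $\cC$-valued functions.

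If $c=0$, then $S(s)=e^{3\kappa s}I$ and $p=0$ give $\ell(\Theta(S,p))>0$ by Lemma~\ref{lem:cone}(b). So we may take $c=1$. Since $\ell\circ\Theta$ is affine in $S$, we obtain
\begin{gather}
2\ip zp-\ip{Rp}{p}\le r^2\quad\text{for all }p,\label{eq:R}\\
\Lambda(S,S')+\tr(RS(0))=\int_0^t\tr(\sigma\sigma^*S)\,ds\quad\text{for all }S.\notag
\end{gather}
Write $\Lambda(S,T)=\int\tr(S\,d\mu+T\,d\gamma)$ with finite $\Sym$-valued measures $\mu,\gamma$ on $[0,t]$. In the sense of distributions on $\RR$, the last identity reads
\[
\gamma'=\mu+R\,\delta_0-\sigma\sigma^*\mathbf 1_{[0,t]}.
\]
In particular, $\gamma$ is a bounded function.

\emph{Step 3.} Let $\eta$ be a smooth probability density supported in $(-\epsilon,0)$, and put $K=\gamma*\eta$. Then $K(-\epsilon)=K(t)=0$, and $K$ is bounded independently of $\epsilon$. Apply $\Lambda$ to $v\mapsto\eta(s-v)(S,T)$ with $(S,T)\in\cC$. Lemma~\ref{lem:cone}(c) gives $K\ge0$ and $\mu*\eta\ge AK+KA^*$ for every model. Consequently,
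\[
K'+\sigma\sigma^*\ge AK+KA^*+\eta R\qquad\text{on }\RR.
\]
Taking $A=\uA$ and integrating over $[-\epsilon,0]$ gives $K(0)\ge R-C\epsilon I$, with $C>0$ independent of $\epsilon$. The path $G(s)=K(s)+C\epsilon e^{2\kappa s}I$ is admissible, with $G(t)=C\epsilon e^{2\kappa t}I$ and $G(0)\ge R$. By \eqref{eq:R}, $\ip{G(0)^{-1}z}{z}\le r^2$.

The last assertion of the theorem follows from $\ip{G(0)^{-1}z}{z}=\tr(G(0)^{-1}[z,z])$.
\end{proof}

\subsection{Isoperimetric and Wang--Harnack inequalities}

\begin{Theorem}[Optimal Harnack inequality]\label{thm:main}
Let $b$ be an $\cA$-drift on $E^j$, and suppose that $r=\rho_t(x-y)<\infty$. For every Borel function $f:E^j\to[0,1]$,
\begin{equation}\label{eq:iso}
P_tf(y)\le\Phi\big(\Phi^{-1}(P_tf(x))+r\big).
\end{equation}
Consequently, for every $\alpha>1$ and every bounded Borel $f\ge0$,
\begin{equation}\label{eq:WH}
(P_tf(y))^\alpha\le P_tf^\alpha(x)\exp\Big(\frac{\alpha r^2}{2(\alpha-1)}\Big).
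\end{equation}
Both bounds are optimal in the following sense. Fix $z$, $t$ and $\alpha$. If a number $r\ge0$ satisfies \eqref{eq:iso} or \eqref{eq:WH} for all $E$, all $\cA$-drifts, all $f$ and all $x,y$ with $[y-x,y-x]=[z,z]$, then $r\ge\rho_t(z)$.
\end{Theorem}

\begin{proof}
For Lipschitz $f$, \eqref{eq:iso} follows from Proposition~\ref{prop:coupling} and Theorem~\ref{thm:dual}. It extends to Borel $f$ by approximation in $L^1(P_t(x,\cdot)+P_t(y,\cdot))$.

We deduce \eqref{eq:WH} as in~\cite{BGL}. Let $N$ be standard normal. Choose a nondecreasing $g$ such that $g(N)$ has the law of $f$ under $P_t(x,\cdot)$. Applying \eqref{eq:iso} to $\mathbf 1_{\{f>c\}}$ and integrating over $c>0$ gives
\begin{equation}\label{eq:rearr}
P_tf(y)\le\E g(N+r)=\E\big[g(N)e^{rN-r^2/2}\big].
\end{equation}
H\"older's inequality now gives \eqref{eq:WH}.

For optimality it suffices to consider \eqref{eq:WH}, which extends to unbounded $f\ge0$ by monotone convergence. Let $b(x)=Ax$ for a model $A$. Started from $x$, the variable $e^{-tA}X_t$ is Gaussian with mean $x$ and covariance $G_t^A$. For $f(w)=\exp(\ip{p}{e^{-tA}w}/(\alpha-1))$ we find
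\[
\log\frac{(P_tf(y))^\alpha}{P_tf^\alpha(x)}=\frac{\alpha}{2(\alpha-1)}\big(2\ip{y-x}{p}-\ip{G_t^Ap}{p}\big).
\]
Thus $r\ge\rho_t^A(y-x)$, and we take the supremum in \eqref{eq:rho}.
\end{proof}

\begin{Corollary}[Reverse Poincar\'e and log-Sobolev inequalities]
Suppose $\lambda(t)>0$, and let $f\ge0$ be bounded and Borel. Then $P_tf$ is Lipschitz. At its points of differentiability, for every $z\in E^j$,
\begin{align*}
\ip{\nabla P_tf}{z}^2&\le\rho_t(z)^2\big(P_tf^2-(P_tf)^2\big),\\
\ip{\nabla P_tf}{z}^2&\le2\rho_t(z)^2\,P_tf\,\big(P_t(f\log f)-P_tf\log P_tf\big).
\end{align*}
\end{Corollary}

\begin{proof}
The Lipschitz property follows from \eqref{eq:iso}. Taking $y=x\pm\epsilon z$ in \eqref{eq:rearr} and letting $\epsilon\to0$ gives $|\ip{\nabla P_tf(x)}{z}|\le\rho_t(z)\E[Ng(N)]$. The first bound follows by Cauchy--Schwarz. For the second, optimize over $\beta$ in the entropy inequality $\beta\E[Ng(N)]\le\operatorname{Ent}(g(N))+\frac{\beta^2}2\E g(N)$.
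\end{proof}

\section{Finiteness and size of the distance $\rho_t$}\label{sec:rho}

If $\lambda(t)=0$, the monotonicity in Theorem~\ref{thm:dual} shows that $\rho_t(z)=\infty$ whenever $[z,z]>0$. So the class of $\cA$-drifts satisfies a dimension-free Harnack inequality at time $t$ if and only if $\lambda(t)>0$. This section decides when that happens.

\subsection{A quantitative Hautus test}
For $\omega\ge\kappa$, define
\[
h(\omega)=\inf\big\{|\sigma^*p|^2:\ A\text{ a model},\ A^*p=-\omega p,\ |p|=1\big\}.
\]
If $(A-\hat D)^*p=-\omega p$, then $[A^*p+\omega p,p]=[\hat D^*p,p]\ge0$. Conversely, by Lemma~\ref{lem:cone}(a), this matrix inequality makes $p$ an eigenvector of a model on the span of its components. Hence
\begin{equation}\label{eq:h}
h(\omega)=\min\big\{|\sigma^*p|^2:\ A\in\cA(E),\ [A^*p+\omega p,p]\ge0,\ |p|=1\big\},
\end{equation}
where $E$ may either vary or be fixed equal to $\RR^j$. The constraints hold for $A=\uA\otimes I$ and $[p,p]=I/j$, and the minimum is attained by compactness. The function $h$ is nonincreasing and at most $\|\sigma\|^2$.

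\begin{Lemma}\label{lem:kalman}
Every model satisfies the Kalman rank condition if and only if $h(\omega)>0$ for all $\omega\ge\kappa$.
\end{Lemma}

\begin{proof}
If $h(\omega)=0$, a minimizer violates the Hautus test. Conversely, let $A$ be a model with $A^*p=(a+ic)p$ and $\sigma^*p=0$ for a complex $p\ne0$. Regard $p$ as an element of $(E\oplus E)^j$, and let $J$ be the skew operator on $E\oplus E$ given by multiplication by $i$. For $\omega\ge|a|$, the operator $D^*=(a+\omega)I+cJ$ is accretive, and $(A\oplus A-\hat D)^*p=-\omega p$.
\end{proof}

For $\omega\ge2\kappa$, let $\cG_\omega$ be the closed convex set of nonnegative $M\in\Sym$ such that
\[
AM+MA^*+2\omega M\le\sigma\sigma^*\qquad\text{for every model }A.
\]
It is enough to test $A\in\cA(\RR^j)$. These sets decrease as $\omega$ increases.

\begin{Lemma}\label{lem:Gomega}
Let $\omega\ge2\kappa$.
\begin{itemize}
\item[(a)] Every $M\in\cG_\omega$ has $\|M\|\le\|\sigma\|^2/\omega$, and some $M\in\cG_\omega$ has $M\ge\frac{h(\omega)}{4\omega}I$.
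\item[(b)] Let $\omega_k=2^k\omega$, $M_k\in\cG_{\omega_k}$ and $\tau_k\ge0$ satisfy $e^{-2\omega_k\tau_k}M_k\le M_{k+1}$ for $k\ge0$. If $\sum\tau_k\le t$, then $M_0\le G_t^A$ for every model $A$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Testing with $\uA$ and a top eigenvector of $M$ gives $2(\omega-\kappa)\|M\|\le\|\sigma\|^2$.

Write $h=h(\omega)$. If $(S,T)\in\cC$ and $T\le2\omega S$, then $\tr(\sigma\sigma^*S)\ge h\tr S$ by Lemma~\ref{lem:cone}(a). Therefore the convex cone
\[
\big\{\big(2\omega S-T,\ \tr((hI-\sigma\sigma^*)S)\big):(S,T)\in\cC\big\}
\]
misses $\{N>0\}\times(0,\infty)$. Separation gives $M\ge0$ and $c\ge0$, not both zero, with
\[
\tr\big(M(2\omega S-T)\big)+c\tr\big((hI-\sigma\sigma^*)S\big)\le0\qquad\text{on }\cC.
\]
Testing with $(I,2\kappa I)$ shows $c\ne0$, so we take $c=1$. Then $AM+MA^*+2\omega M+hI\le\sigma\sigma^*$ for every model, and hence $M+\frac h{4\omega}I\in\cG_\omega$.

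(b) Let $p(s)=e^{-sA^*}p$ and $s_k=\sum_{i<k}\tau_i$. We have $\frac d{ds}\ip{M_kp}{p}\ge2\omega_k\ip{M_kp}{p}-|\sigma^*p|^2$. Integration gives
\[
\ip{M_kp(s_k)}{p(s_k)}\le\int_{s_k}^{s_{k+1}}|\sigma^*p(s)|^2ds+\ip{M_{k+1}p(s_{k+1})}{p(s_{k+1})}.
\]
Sum over $k$ and use $M_k\to0$.
\end{proof}

\subsection{The finiteness criterion}

\begin{Theorem}[Logarithmic integral criterion]\label{thm:criterion}
The following are equivalent:
\begin{itemize}
\item[(i)] $\lambda(t)>0$ for some $t>0$;
\item[(ii)] $\lambda(t)>0$ for every $t>0$;
\item[(iii)] $\displaystyle\int_\kappa^\infty\frac{\log h(\omega)}{\omega^2}\,d\omega>-\infty$.
\end{itemize}
\end{Theorem}

\begin{proof}
Assume (iii). Then $h>0$ by monotonicity. In Lemma~\ref{lem:Gomega}(b), take the matrices supplied by part (a) and
\[
\tau_k=\frac1{\omega_{k+1}}\log\frac{8\|\sigma\|^2}{h(\omega_{k+1})}.
\]
Since $h$ is nonincreasing,
\[
\sum_k\tau_k\le2\int_{2\omega}^\infty\log\frac{8\|\sigma\|^2}{h(v)}\,\frac{dv}{v^2}.
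\]
For any $t>0$ this is at most $t$ when $\omega$ is large. Then $\lambda(t)\ge h(\omega)/(4\omega)$, which proves (ii). Clearly (ii) implies (i).

Assume (i), and let $0<\epsilon<1$. Below, the positive constants $c,C,m_0$ depend only on $\cA,\us,j,t$. Theorem~\ref{thm:dual}, with $[z,z]=I$, gives an admissible path with $G(0)\ge cI$ and $G(t)\le\epsilon I$. Using $A=\uA$ in \eqref{eq:comp} and then in \eqref{eq:adm}, we get $G\le CI$ and $G'\ge-CI$. Therefore
\[
K(\tau)=\int_{t-\tau}^tG(s)\,ds
\]
is increasing, with $K(0)=0$ and $cI\le K(t)\le CI$. Integrating \eqref{eq:adm} over $[t-\tau,t]$ gives, for every model,
\begin{equation}\label{eq:K}
K'(\tau)\le\epsilon I+t\sigma\sigma^*-AK(\tau)-K(\tau)A^*.
\end{equation}
The ordered eigenvalues $\mu_1(\tau),\dots,\mu_j(\tau)$ of $K(\tau)$ are Lipschitz and nondecreasing. For $m>0$, put
\[
J_m=\big\{\tau\in[0,t]:\ e^{-m}<\mu_i(\tau)<e^{-m/(2j)}\text{ for some }i\big\}.
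\]

Suppose that $\delta:=e^{-m}\ge\epsilon$ and that $h(\omega)\le\delta$. Choose a model $A$ and a unit vector $p$ with $A^*p=-\omega p$ and $|\sigma^*p|^2\le\delta$. Set $\varphi(\tau)=\ip{(K(\tau)+\delta I)p}{p}$. We bound its logarithmic derivative in two ways. First, \eqref{eq:K} and $\omega\ge1$ give
\[
(\log\varphi)'\le(3+t)\omega.
\]
Second, since $K'\ge0$,
\[
(\log\varphi)'\le\tr\big((K+\delta I)^{-1}K'\big)=\sum_i\big(\log(\mu_i+\delta)\big)'\qquad\text{a.e.}
\]
Use the first bound on $J_m$ and the second on its complement. The function $\log(\mu_i+\delta)$ increases by at most $\log2$ on $\{\mu_i\le\delta\}$, and by at most $m/(2j)+C$ on $\{\mu_i\ge e^{-m/(2j)}\}$. Hence
\[
m-C\le\log\frac{\varphi(t)}{\varphi(0)}\le(3+t)\,\omega\,|J_m|+\frac m2+C.
\]
For $m\ge m_0$ this gives $1/\omega\le4(3+t)|J_m|/m$. Since it holds for every $\omega$ with $h(\omega)\le e^{-m}$,
\[
\int_{\{\omega\ge\kappa:\ h(\omega)\le e^{-m}\}}\frac{d\omega}{\omega^2}\le4(3+t)\frac{|J_m|}m,\qquad m_0\le m\le\log\frac1\epsilon.
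\]
For fixed $\tau$ and $i$, the condition defining $J_m$ confines $m$ to an interval $(a,2ja)$. By Fubini's theorem, $\int_0^\infty|J_m|\,dm/m\le tj\log(2j)$. Integrating in $m$ and letting $\epsilon\to0$, we conclude that
\[
\int_\kappa^\infty\Big(\log\frac1{h(\omega)}-m_0\Big)_+\frac{d\omega}{\omega^2}\le4(3+t)\,tj\log(2j).\qedhere
\]
\end{proof}

\subsection{When the Kalman condition suffices}
We use two standard facts; see \cite[Appendix A]{Hor}. Sets defined by first-order formulas from semialgebraic sets are semialgebraic. A positive semialgebraic function on a half-line is asymptotic at infinity to $c\omega^\beta$, with $c>0$ and $\beta$ rational.

\begin{Theorem}[Semialgebraic families]\label{thm:semi}
Suppose that $\cA(\RR^j)$ is semialgebraic. Then $\lambda(t)>0$ if and only if every model satisfies the Kalman rank condition. In that case there is a rational $N\ge1$ such that
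\[
\lambda(t)\asymp t\,h(1/t)\asymp t^N\qquad\text{as }t\to0.
\]
\end{Theorem}

\begin{proof}
Necessity is clear. Assume the Kalman condition. By \eqref{eq:h} and Lemma~\ref{lem:kalman}, $h$ is positive and semialgebraic. So $h(\omega)\sim c\omega^{1-N}$ with $N\ge1$ rational, and Theorem~\ref{thm:criterion} applies. Testing $G_t^A$ on an eigenvector that attains $h(1/t)$ gives $\lambda(t)\le4t\,h(1/t)$.

For the lower bound, let $M(\omega)$ maximize the determinant on $\cG_\omega$. It is positive definite by Lemma~\ref{lem:Gomega}(a). First-order optimality gives $\tr(M(\omega)^{-1}M)\le j$, hence $M\le jM(\omega)$, for all $M\in\cG_\omega$. In particular,
\[
M(\omega)\ge\frac{h(\omega)}{4j\omega}I,\qquad M(2\omega)\le jM(\omega).
\]
The function $\det M(\omega)$ is positive and semialgebraic, so $\det M(2\omega)\ge c\det M(\omega)$ for large $\omega$. Thus all eigenvalues of $M(\omega)^{-1}M(2\omega)$ are at least $cj^{1-j}$. This means $M(\omega)\le CM(2\omega)$ for some $C>1$. Lemma~\ref{lem:Gomega}(b), with $\tau_k=(\log C)/(2\omega_k)$, gives $\lambda((\log C)/\omega)\ge h(\omega)/(4j\omega)$.
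\end{proof}

All the concrete examples in~\cite{BGHKM} have $\operatorname{rank}\us=1$. In this case the families with $\lambda(t)>0$ can be listed completely. Write operators on $E^j$ in blocks $A_{rc}$. For $0<m\le L$, let the \emph{chain family} $\cA_{m,L}$ be defined by
\[
A_{rc}=0\ \ (r>c+1),\qquad\ip{A_{c+1,c}\,e}{e}\ge m|e|^2\ \ (e\in E),\qquad\|A_{rc}\|\le L.
\]
It satisfies Assumption~\ref{as:1} and is semialgebraic.

\begin{Theorem}[Noise in one component]\label{thm:chain}
Suppose $\operatorname{rank}\us=1$. The following are equivalent:
\begin{itemize}
\item[(i)] $\lambda(t)>0$;
\item[(ii)] every model satisfies the Kalman rank condition;
\item[(iii)] in some orthonormal basis of $\RR^j$ whose first vector spans the range of $\us$, we have $\cA\subset\cA_{m,L}$ for some $0<m\le L$.
\end{itemize}
In that basis there is $C=C(j,m,L,\|\us\|)$ such that
\begin{equation}\label{eq:chain}
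\frac1C\sum_{a=1}^j\frac{|z_a|^2}{t^{2a-1}}\le\rho_t(z)^2\le C\sum_{a=1}^j\frac{|z_a|^2}{t^{2a-1}},\qquad0<t\le1.
\end{equation}
\end{Theorem}

\begin{proof}
Clearly (i) implies (ii). Assume (ii), and let the first basis vector span the range of $\us$. Let $1\le a<j$, and suppose inductively that the block columns $c<a$ have the required form. For $A\in\cA(E)$ and $p\in E^j$ with $p_1=\dots=p_a=0$, we have $(A^*p)_c=0$ for $c<a$. Put
\[
v(A,p)=\Big(\Big\langle\sum_{r>a}A_{ra}^*p_r,\ p_i\Big\rangle\Big)_{i>a}\in\RR^{j-a}.
\]
We claim that $v(A,p)\ne0$ whenever $p_{a+1},\dots,p_j$ are linearly independent. Otherwise $[A^*p,p]$ is supported on the indices greater than $a$, where $[p,p]$ is positive definite. Then \eqref{eq:h} gives $h(\omega)=0$ for large $\omega$, contradicting (ii).

The vectors $v(A,p)$ add under direct sums and form a convex cone. This cone is not all of $\RR^{j-a}$, since otherwise a pair with independent components could be cancelled by a direct summand. It therefore lies in a closed half-space. After a rotation of the last $j-a$ coordinates, which does not affect the earlier columns,
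\[
\Big\langle\sum_{r>a}A_{ra}^*p_r,\ p_{a+1}\Big\rangle\ge0\qquad\text{for all }A,p.
\]
This forces $A_{ra}=0$ for $r>a+1$, and $A_{a+1,a}\ge0$ for $A\in\cA(\RR)$. Equality is impossible, because $A\otimes I$ would contradict the claim. By compactness, $A_{a+1,a}\ge m>0$ on $\cA(\RR)$. Compression to lines gives $\ip{A_{a+1,a}e}{e}\ge m|e|^2$ on every $\cA(E)$. This completes the induction and proves (iii).

Assume (iii). Let $A$ be a model of $\cA_{m,L}$ with $A^*p=-\omega p$. If $p_1=\dots=p_c=0$ with $c<j$, the $c$-th component of this equation reads $A_{c+1,c}^*p_{c+1}=0$, so $p_{c+1}=0$. Hence $h>0$ for the chain family. By Theorem~\ref{thm:semi}, its value $\lambda_1$ of $\lambda(1)$ is positive.

For $t\le1$, let $T=\diag(t^{1/2-a})_{a\le j}$. The operator $A^{(t)}=tTAT^{-1}$ has blocks $t^{1+c-r}A_{rc}$, so it is again a model of $\cA_{m,L}$. A change of variables gives $TG_t^AT=G_1^{A^{(t)}}$. Thus
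\[
\rho_t^A(z)^2=\rho_1^{A^{(t)}}(Tz)^2\le|Tz|^2/\lambda_1,
\]
which proves the upper bound in \eqref{eq:chain} and hence (i). For the lower bound take $A=\uA\otimes I$. Then $\|A^{(t)}\|\le jL$, so $G_1^{A^{(t)}}\le CI$.
\end{proof}

\subsection{Examples}

\begin{Example}[Nonlinear chains]\label{ex:chain}
Let $b$ be Lipschitz and consider
\[
dX^1=b_1(X)\,ds+dB^1,\qquad dX^a=b_a(X^{a-1},\dots,X^j)\,ds,\quad 2\le a\le j.
\]
Suppose $\ip{\nabla_{x_{a-1}}b_a\,e}{e}\ge m|e|^2$ almost everywhere. Then \eqref{eq:iso} and \eqref{eq:WH} hold with $r^2=C\sum_a(t\wedge1)^{1-2a}|x_a-y_a|^2$. The constant depends only on $j$, $m$ and the Lipschitz constant. This covers a chain of anharmonic oscillators with a heat bath at one end, if the potentials have bounded Hessians and the interaction is uniformly convex. One orders the variables as $(p_1,q_1,p_2,q_2,\dots)$.
\end{Example}

\begin{Example}[Nonlinear forces in the noisy directions]\label{ex:matched}
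Let $(\uA,\us)$ satisfy the Kalman condition, and let $\cA(E)=\{\uA\otimes I+\sigma\Delta:\|\Delta\|\le L\}$. This covers $b(x)=\uA x+\sigma g(x)$ with $g$ an $L$-Lipschitz map. Write $\underline G_t=G_t^{\uA}$ and $\theta=L(t\|\underline G_t\|)^{1/2}$. We claim that
\[
\ip{\underline G_t^{-1}z}{z}\le\rho_t(z)^2\le e^{2\theta}\ip{\underline G_t^{-1}z}{z}.
\]
The lower bound is immediate. For the upper bound, let $c=1/(1+\theta)$ and $G(s)=ce^{-\theta(t-s)/t}\underline G_{t-s}$. If $L>0$, then
\[
\sigma\Delta G+G\Delta^*\sigma^*\le c\theta\,\sigma\sigma^*+\frac{L^2}{c\theta}G^2\le(1-c)\sigma\sigma^*+\frac\theta tG\le G'+\sigma\sigma^*-\uA G-G\uA^*.
\]
If $L=0$, both ends vanish. Now add $\epsilon e^{2\kappa s}I$ and apply Theorem~\ref{thm:dual}.

For $L=0$ we recover exactly the distance of~\cite{BGHKM}. In general $\theta=O(t)$, so the leading small-time constant is that of the linear equation. This applies to the kinetic Langevin equation with a Lipschitz force.
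\end{Example}

\begin{Example}[The damped models must be tested]
Let $j=3$, $\us=\diag(1,0,0)$, and let $\cA(E)$ consist of the maps $x\mapsto(0,x_1,Mx_1+x_2)$ with $M=M^*$ and $\|M\|\le1$. Every member of $\cA(E)$ satisfies the Kalman condition. The drift
\[
b(x)=\Big(0,\ x_1,\ x_2+\sqrt{1+x_1^2}\Big)
\]
on $\RR^3$ has Jacobians in $\cA(\RR)$. However, for $t\le1$,
\[
X^3_t=x_3+tx_2+\int_0^t\Big((t-s)X_s^1+\sqrt{1+(X_s^1)^2}\Big)ds\ge x_3+tx_2.
\]
So $P_t(0,\cdot)$ and $P_t((0,0,R),\cdot)$ are not equivalent for large $R$. Testing only the Jacobians is therefore insufficient, even for a smooth drift without damping.
\end{Example}

\begin{Example}[The Kalman condition is not enough]
Let $j=4$ and $\us=\diag(1,1,0,0)$. Let $\phi$ be even and continuous, with $\phi(0)=0$ and $\phi>0$ elsewhere. For $|\theta|\le1$ define
\[
A_\theta^*p=\big(p_3+\theta p_4,\ \theta p_3+(\theta^2+\phi(\theta))p_4,\ p_4,\ 0\big).
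\]
Let $\cA(E)$ consist of the finite sums $\sum A_{\theta_i}\otimes M_i$ with $M_i\ge0$ and $\sum M_i=I$. Carath\'eodory's theorem bounds the number of terms needed for each $E$, so Assumption~\ref{as:1} holds.

Every model satisfies the Kalman condition. Indeed, suppose $(A-\hat D)^*p=-\omega p$ and $p_1=p_2=0$. Pairing the first two components of this equation with $p_3$ and $p_4$ gives
\[
\sum_i|M_i^{1/2}(p_3+\theta_ip_4)|^2+\sum_i\phi(\theta_i)|M_i^{1/2}p_4|^2=0.
\]
Hence $\theta_iM_i^{1/2}p_4=0$ and $M_i^{1/2}p_3=0$ for all $i$, so $p_3=0$. The third component then gives $p_4=0$, and Lemma~\ref{lem:kalman} applies.

Now let $\theta=1/\omega$ and $A=A_\theta\oplus A_{-\theta}\oplus A_0$. Take
\[
p=(0,0,-\theta,1)\oplus(0,0,\theta,1)\oplus(0,\theta\phi(\theta),0,0).
\]
For $c\in\RR^4$, a direct computation gives
\[
\ip{[A^*p+\omega p,p]c}{c}=\theta\big((\phi(\theta)c_2+\omega c_4)^2+(c_3+\omega c_4)^2+c_3^2\big)\ge0.
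\]
By \eqref{eq:h}, $h(\omega)\le\omega^{-2}\phi(1/\omega)^2$. For $\phi(\theta)=e^{-1/|\theta|}$ the logarithmic integral diverges, and no dimension-free Harnack inequality holds at any time. For $\phi(\theta)=\theta^{2n}$ the family is semialgebraic, and the exponent in Theorem~\ref{thm:semi} satisfies $N\ge4n+3$. Thus $N$ cannot be bounded in terms of $j$.
\end{Example}

\section{Passing to infinite dimensions}\label{sec:ID}

\subsection{The equation on a Hilbert space}
Let $H$ be a real Hilbert space with orthonormal basis $\{e_\ell\}_{\ell\ge1}$, and let $W=H^j$. Let $Qe_\ell=\alpha_\ell e_\ell$ and $De_\ell=d_\ell e_\ell$, where
\[
\alpha_\ell>0,\qquad\sup_\ell\alpha_\ell<\infty,\qquad d_\ell\ge0,\qquad\sum_\ell\frac{\alpha_\ell}{1+d_\ell}<\infty.
\]
The trace-class setting of~\cite{BGHKM} is the case $D=0$. Let $H_Q=Q^{1/2}H$, with norm $\|Q^{-1/2}\cdot\|_H$, and let $\cH_Q=H_Q^j$. For $Z\in\cH_Q$, the distance $\rho_t(Z)$ is computed with the inner product of $H_Q$.

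\begin{Assumption}\label{as:2}
The map $b:W\to W$ is Lipschitz. For all $X\in W$ and $Z\in\cH_Q$ we have $b(X+Z)-b(X)=AZ$ for some bounded operator $A$ on $\cH_Q$ whose compressions to the spaces $E^j$, with $E\subset H_Q$ finite-dimensional, are models.
\end{Assumption}

Let $B$ consist of $j$ independent, possibly cylindrical, $Q$-Brownian motions. We consider
\begin{equation}\label{eq:SPDE}
X(t)=e^{-t\hat D}X_0+\int_0^te^{-(t-s)\hat D}b(X(s))\,ds+\int_0^te^{-(t-s)\hat D}\sigma\,dB(s).
\end{equation}
The stochastic convolution is mean-square continuous in $W$. The usual fixed point argument~\cite{DZ} gives a unique adapted mean-square continuous solution, which is Markov. We denote its semigroup by $\cP_t$.

\subsection{Harnack inequality and quasi-invariance}

\begin{Theorem}\label{thm:inf}
Suppose that Assumption~\ref{as:2} and condition (iii) of Theorem~\ref{thm:criterion} hold. Let $t>0$ and $X_0,Y_0\in W$ with $X_0-Y_0\in\cH_Q$, and put
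\[
r=\rho_t(X_0-Y_0)\le\lambda(t)^{-1/2}\|X_0-Y_0\|_{\cH_Q}<\infty.
\]
Then \eqref{eq:iso} and \eqref{eq:WH} hold for $\cP_t$ at the points $X_0,Y_0$. The measures $\mu=\cP_t(X_0,\cdot)$ and $\nu=\cP_t(Y_0,\cdot)$ are equivalent, and
\[
\Big\|\frac{d\nu}{d\mu}\Big\|_{L^p(\mu)}\le\exp\Big(\frac{p-1}2\,r^2\Big),\qquad p>1.
\]
\end{Theorem}

\begin{proof}
Give $E_k=\operatorname{span}(e_1,\dots,e_k)$ the inner product of $H_Q$. The coordinate projection $\Pi_k$ onto $E_k^j$ is orthogonal in both $W$ and $\cH_Q$. Thus $-\hat D+\Pi_kb$ is an $\cA$-drift on $E_k^j$, and $\Pi_kB$ is a standard Brownian motion there. Let $X_k$ be the corresponding solution of \eqref{eq:SDE} from $\Pi_kX_0$. Comparing it with the projection of \eqref{eq:SPDE} gives
\[
\E\|X_k(t)-X(t)\|_W\le\E\|(I-\Pi_k)X(t)\|_W+\|b\|_{\rm Lip}\int_0^t\E\|X_k(s)-X(s)\|_W\,ds.
\]
By Gronwall's inequality and dominated convergence, $X_k(t)\to X(t)$ in $L^1$.

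Projection decreases Gram matrices, so $\rho_t(\Pi_k(X_0-Y_0))\le r$ by Theorem~\ref{thm:dual}. Hence \eqref{eq:iso} passes to the limit for Lipschitz $f$, and extends to Borel $f$ by approximation in $L^1(\mu+\nu)$. As before, it implies \eqref{eq:WH}. Applying it to indicators, in both orders, gives $\mu\sim\nu$. The $L^p$ bound is the dual form of \eqref{eq:WH} with $\alpha=p/(p-1)$.
\end{proof}

\begin{Remark}
For $D=0$ and $b(X)=\uA X$, Example~\ref{ex:matched} identifies $\lambda(t)$ with the constant $\underline\lambda(j,t)$ of~\cite{BGHKM}. Theorem~\ref{thm:inf} then gives \cite[Theorems 5.2 and 5.3]{BGHKM}, the latter with $p-1$ in place of $p+1$. In this case the Cameron--Martin theorem shows that $\mu\perp\nu$ if $X_0-Y_0\notin\cH_Q$. Every family $\cA$ allows such a linear drift, so $\cH_Q$ cannot be enlarged.
\end{Remark}

\subsection{Uniqueness of stationary distributions}

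\begin{Corollary}\label{cor:unique}
Under the hypotheses of Theorem~\ref{thm:inf}, there is at most one stationary distribution in each of the following cases:
\begin{itemize}
\item[(a)] $H_Q=H$;
\item[(b)] $\Pi_kb=\Pi_kb\,\Pi_k$ for all $k$;
\item[(c)] $\ip{b(X)-b(Y)}{X-Y}_W\le0$ for all $X,Y\in W$.
\end{itemize}
\end{Corollary}

\begin{proof}
In case (a) all the measures $\cP_1(X,\cdot)$ are equivalent, and hence so are all stationary distributions. If two of them differed, the positive and negative parts of their difference would be nonzero, invariant and mutually singular, which is impossible. In case (b), $\Pi_kX=X_k$. The same argument, applied to $X_k$, shows that two stationary distributions have the same finite-dimensional projections.

In case (c), two solutions driven by the same noise do not move apart in $W$. This holds for the $X_k$ and passes to the limit. Thus $\cP_t$ does not increase Lipschitz constants. If a stationary distribution exists, then $\cP_1$ has an ergodic invariant measure $\mu$. For bounded Lipschitz $f$, the set
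\[
\Gamma=\Big\{X\in W:\ \frac1n\sum_{i=1}^n\cP_if(X)\to\mu(f)\Big\}
\]
is closed, and $\mu(\Gamma)=1$ by the ergodic theorem. Choose $X$ with $\cP_1(X,\Gamma)=1$. For $Z\in\cH_Q$, Theorem~\ref{thm:inf} gives $\cP_1(X+Z,\Gamma)=1$, so $X+Z\in\Gamma$ by dominated convergence. Since $\cH_Q$ is dense, $\Gamma=W$. Hence $\nu(f)=\mu(f)$ for every stationary $\nu$.
\end{proof}

\begin{Remark}
Case (b) contains the equations of~\cite{BGHKM}, so conditions (i) and (ii) of their Assumption~3 are not needed for uniqueness. In general some extra hypothesis is needed, even if $\lambda(t)\to\infty$. Let $j=1$, $\us=1$, $\cA(E)=\{0\}$ and $D=0$, so that $\lambda(t)=t$. Take $H=\ell^2(\mathbf Z^3,2^{-|\ell|})$ and $H_Q=\ell^2(\mathbf Z^3)$, and let $b=\Delta$ be the lattice Laplacian. The Gaussian field with covariance $(-2\Delta)^{-1}$ and any constant mean is stationary.
\end{Remark}

\subsubsection{Reaction--diffusion systems}
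We return to Example~\ref{ex:chain}, with $b:\RR^j\to\RR^j$ of class $C^1$. On $(0,1)$, with Dirichlet boundary conditions, consider
\[
\partial_tX^a=\partial_\xi^2X^a+b_a(X)+\mathbf 1_{\{a=1\}}\dot{\mathcal W},\qquad1\le a\le j,
\]
where $\dot{\mathcal W}$ is space-time white noise. Here $H=H_Q=L^2(0,1)$, $\alpha_\ell=1$ and $d_\ell=\pi^2\ell^2$. Assumption~\ref{as:2} holds for a chain family, with $A$ equal to multiplication by $\int_0^1\nabla b(X+\theta Z)\,d\theta$. By Theorems~\ref{thm:chain} and~\ref{thm:inf}, the inequalities \eqref{eq:iso} and \eqref{eq:WH} hold with
\[
r^2=C\sum_{a=1}^j(t\wedge1)^{1-2a}\|X_0^a-Y_0^a\|_{L^2}^2.
\]
The system is therefore strong Feller, its transition probabilities at each positive time are equivalent, and it has at most one stationary distribution.

\end{document}
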